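# A barrier proof of the existence of axisymmetric steady Navier–Stokes flows under suction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Higaki constructed axisymmetric steady Navier–Stokes flows outside an infinite cylinder with suction, for small forces that need be neither periodic nor decaying along the axis. His proof estimates Green kernels built from modified Bessel functions. We give a short proof in which one scalar maximum-principle estimate treats the vorticity, the swirl and the stream function at all axial frequencies at once. It also gives a larger uniqueness class. The original statement includes one endpoint case, $\rho=\gamma$, in which it is false. We give a counterexample and prove the sharp replacement.

## 1. Introduction

Let $\Omega=\{r>1\}\subset\mathbb R^3$, in cylindrical coordinates $(r,\theta,z)$. We consider
$$
-\Delta u+u\cdot\nabla u+\nabla p=f,\quad \operatorname{div}u=0,\quad u|_{r=1}=-\gamma\mathbf e_r,\quad u\to0\ \text{ as } r\to\infty. \tag{NS}
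$$
Put $V=-\gamma r^{-1}\mathbf e_r$, $u=V+v$ and $q=p+V\cdot v+|V|^2/2$. Since $V$ is curl-free and divergence-free, (NS) becomes
$$
-\Delta v-V\times\operatorname{rot}v+\nabla q=f-v\cdot\nabla v,\quad \operatorname{div}v=0,\quad v|_{r=1}=0, \tag{NP}
$$
with $v\to0$ as $r\to\infty$. A *weak solution* is a divergence-free $v\in W^{1,2}_{\rm loc}(\overline\Omega)$ with zero trace that satisfies the first equation for some distribution $q$. By de Rham's theorem, this is the same as testing against divergence-free fields.

**Spaces.** Let $L^\infty_s$ be the space of functions on $(1,\infty)$ with finite norm $\|g\|_s=\operatorname{ess\,sup} r^s|g(r)|$. Let $\mu$ be Lebesgue measure on $\mathbb R$ plus counting measure on $\mathbb Z$. The Banach space $\mathcal A_s$ consists of the functions
$$
g(r,z)=\int e^{i\zeta z}\,\hat g(r,\zeta)\,d\mu(\zeta),\qquad \hat g\in L^1(\mu;L^\infty_s),
$$
with norm $\|g\|_{\mathcal A_s}=\int\|\hat g(\cdot,\zeta)\|_s\,d\mu(\zeta)$. Up to the normalization of the Fourier transform, this is the space $\mathrm{FX}(\mathbb R,L^\infty_s)$ of [3], which was inspired by Giga and Saal [1]. The norms increase with $s$, and Young's inequality gives
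$$
\|g_1g_2\|_{\mathcal A_{s+t}}\le\|g_1\|_{\mathcal A_s}\|g_2\|_{\mathcal A_t}. \tag{1}
$$
We identify an axisymmetric vector field with its components $(v^r,v^\theta,v^z)$, and write $Dv=(\partial_rv,\partial_zv)$.

### Previous results

Perturbation of a scale-invariant flow was used for the planar exterior problem by Hillairet and Wittwer [5] (rotation) and by Higaki [2] (suction). Higaki and Horiuchi [4] treated three-dimensional flows independent of $z$.

The result considered here is Higaki's [3, Theorem 1.1]. It states that if
$$
\gamma>2,\qquad 2<\rho<3,\qquad \rho\le\gamma,
$$
and $f$ is small in $\mathcal A_{\rho+1}$, then (NP) has a unique weak solution $v\in\mathcal A_{\rho-1}$. The uniqueness established there [3, §5] is uniqueness in a small ball for the norm $\|v\|_{\mathcal A_{\rho-1}}+\|Dv\|_{\mathcal A_\rho}$.

For data periodic in $z$, Li and Pan [6] later allowed any $\gamma>0$, arbitrary rotation of the cylinder, and small perturbations of the boundary values. They also use Bessel functions. Their result does not contain Higaki's, whose main difficulty is uniformity as the axial frequency tends to zero. I know of no other proof of the theorem of [3].

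### Results

**Theorem 1.** *Let $2<\rho<3$ and $\rho<\gamma$. There are $\varepsilon,\delta,C>0$, depending only on $\gamma$ and $\rho$, with the following property. If $\|f\|_{\mathcal A_{\rho+1}}\le\varepsilon$, then (NP) has exactly one weak solution $v\in\mathcal A_{\rho-1}$ with $\|v\|_{\mathcal A_1}\le\delta$. It satisfies*
$$
\|v\|_{\mathcal A_{\rho-1}}+\|Dv\|_{\mathcal A_\rho}\le C\|f\|_{\mathcal A_{\rho+1}}.
$$
*Consequently, $u=V+v$ is an axisymmetric weak solution of (NS), unique in the corresponding class, and $u=-\gamma r^{-1}\mathbf e_r+O(r^{1-\rho})$ uniformly in $z$.*

As in [3], uniqueness is among small solutions. Here only the scale-invariant norm $\|v\|_{\mathcal A_1}$ has to be small, and no bound on $Dv$ is assumed.

Theorem 1 covers all the parameters of [3] except $\rho=\gamma\in(2,3)$. In that case the statement of [3] is false, by exactly one logarithm in the swirl.

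**Theorem 2.** *Let $2<\gamma<3$.*

*(a) Let $f=\kappa r^{-\gamma-1}\mathbf e_\theta$ with $\kappa\neq0$, so that $\|f\|_{\mathcal A_{\gamma+1}}=|\kappa|$. Then (NP) has no weak solution in $\mathcal A_{\gamma-1}$.*

*(b) If $f$ is small enough in $\mathcal A_{\gamma+1}$, the solution given by Theorem 1 with $\rho=1+\gamma/2$ satisfies*
$$
\|(v^r,v^z)\|_{\mathcal A_{\gamma-1}}\le C\|f\|_{\mathcal A_{\gamma+1}},\qquad |v^\theta|\le C\|f\|_{\mathcal A_{\gamma+1}}\,r^{1-\gamma}\log r .
$$
*If $f^\theta=0$, then $v^\theta=0$, and so $v\in\mathcal A_{\gamma-1}$.*

The step of [3] that fails at $\rho=\gamma$ is the swirl estimate in its §4.2, whose proof is omitted there.

### What is new in the proof

From [3] I keep the Fourier transform in $z$, the vorticity and stream function, and the idea of enforcing no-slip by adding a multiple of a positive homogeneous vorticity. Forces in divergence form are used as in [4]. The barrier method is classical [7].

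The new part is the linear analysis, which takes up most of [3]. That paper introduces nine kernels. Its estimates distinguish $\zeta=0$, $0<|\zeta|\le1$ and $|\zeta|\ge1$, and then the positions of the two radial variables relative to $1/|\zeta|$. Here all this is replaced by one barrier (Lemma 4) and one integration (formula (7)). No special functions, kernels, frequency cases or approximation of the data are needed. No result of [1]–[6] is used.

Throughout, $C$ and $c$ are positive constants depending only on $\gamma$ and $\rho$. **They never depend on $\zeta$.**

## 2. Reduction to ordinary differential equations

Let (LP) be the linear problem obtained from (NP) by replacing $f-v\cdot\nabla v$ with a given axisymmetric $F$. For axisymmetric $v$ we may take $q$ axisymmetric, by averaging over rotations. Put
$$
n=\gamma+1,\qquad \omega=\partial_zv^r-\partial_rv^z .
$$
Since $-\Delta v=\operatorname{rot}\operatorname{rot}v$, the momentum equations are
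$$
-\partial_z\omega+\partial_rq=F^r,\qquad \partial_r\omega+\frac nr\omega+\partial_zq=F^z,
$$
$$
-\Big(\partial_r^2+\frac nr\partial_r+\frac{\gamma-1}{r^2}+\partial_z^2\Big)v^\theta=F^\theta .
$$
A distributional vector field on the half-plane $\{(r,z):r>1\}$ is a gradient exactly when its curl vanishes. So the first two equations hold for some $q$ if and only if
$$
-\partial_r\Big(\partial_r\omega+\frac nr\omega\Big)-\partial_z^2\omega=\partial_zF^r-\partial_rF^z .
$$

A linear differential equation between elements of the spaces $\mathcal A_s$, with smooth coefficients depending only on $r$, holds if and only if it holds for $\mu$-almost every Fourier mode, with $\partial_z$ replaced by $i\zeta$. To see this, test in $r$ against a countable dense family of test functions and use the injectivity of the Fourier transform in $z$.

Fix $\zeta\in\mathbb R$, put $k=|\zeta|$, drop the hats, and write $'$ for $d/dr$. The equations for one mode, in the sense of distributions, are
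$$
\begin{gathered}
L_0\omega=i\zeta F^r-(F^z)',\qquad \omega=i\zeta v^r-(v^z)',\qquad (rv^r)'+i\zeta rv^z=0,\\
L_1v^\theta=F^\theta .
\end{gathered}\tag{2}
$$
Here $L_0$, $L_1$, and a third operator $L_2$ for the stream function, are
$$
\begin{aligned}
L_0y&=-(y'+ny/r)'+k^2y,\\
L_1y&=-r^{-2}\big(r^{3-\gamma}(r^{\gamma-1}y)'\big)'+k^2y,\\
L_2y&=-(y'+y/r)'+k^2y .
\end{aligned}\tag{3}
$$
Each has the form
$$
L=-\frac{d^2}{dr^2}-\frac{1+\alpha+\beta}{r}\frac d{dr}-\frac{\alpha\beta}{r^2}+k^2,
$$
and therefore
$$
Lr^{-s}=\Big(\frac{(s-\alpha)(\beta-s)}{r^2}+k^2\Big)r^{-s}. \tag{4}
$$
We shall use $L_j$ with $s=\rho-j$, and we need $\alpha<s<\beta$.

| Operator | Acts on | $(\alpha,\beta)$ | Meaning of $\alpha<\rho-j<\beta$ |
|---|---|---|---|
| $L_0$ | vorticity | $(-1,\gamma+1)$ | $-1<\rho<\gamma+1$ |
| $L_1$ | swirl | $(1,\gamma-1)$ | $2<\rho<\gamma$ |
| $L_2$ | stream function | $(-1,1)$ | $1<\rho<3$ |

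Together these three conditions are exactly the hypotheses of Theorem 1. We assume them in Sections 3–5.

## 3. One scalar estimate

Let $L=L_j$, with the corresponding $\alpha,\beta$. We first recall the comparison principle.

**Lemma 3.** *Let $y$ be real, with $y'$ locally Lipschitz, $Ly\ge0$ and $y(1)\ge0$.*

*(a) If $y(R)\ge0$, then $y\ge0$ on $[1,R]$.*

*(b) If $r^\alpha y(r)\to0$ along some sequence $r\to\infty$, then $y\ge0$ on $[1,\infty)$.*

*Proof.* With $Y=r^\alpha y$ and $m=1+\beta-\alpha$, the inequality $Ly\ge0$ reads $(r^mY')'\le k^2r^mY$. On a maximal subinterval of $(1,R)$ where $Y<0$, the function $r^mY'$ is therefore nonincreasing. It is $\le0$ at the left end and $\ge0$ at the right end, so it vanishes identically. This is impossible, since $Y=0$ at the ends. This proves (a).

For (b), apply (a) to $y+\eta r^{-\alpha}$ with $\eta>0$ and $R$ large in the given sequence. Then let $\eta\to0$. ∎

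Define
$$
\lambda(r)=k+\frac1r,\qquad w_j=r^{-\rho}\lambda^{-j}.
$$
The length $1/\lambda$ is the local scale of the equation. Using it removes the need to distinguish small and large frequencies.

**Lemma 4.** *Let $a,b$ be measurable, with $|a|\le M\lambda^2w_j$ and $|b|\le M\lambda w_j$. Then the problem*
$$
L_jy=a+b',\qquad y(1)=0,\qquad r^\alpha y\to0\ \text{ as } r\to\infty
$$
*has a unique locally Lipschitz solution on $[1,\infty)$, denoted $y=G_j(a+b')$. It satisfies*
$$
|y|\le CMw_j,\qquad |y'|\le CM\lambda w_j .
$$

*Proof.* We may assume that everything is real and that $M=1$. The difference of two solutions is smooth, so uniqueness follows from Lemma 3(b). Write $s=\rho-j>0$, $\nu=1+\alpha+\beta$ and
$$
w=w_j=r^{-s}(1+kr)^{-j}.
$$
Both $w$ and $\lambda$ are decreasing, with $|w'|\le\rho\lambda w$ and $|\lambda'|\le\lambda^2$. Also $r^\alpha w\to0$, because $s>\alpha$.

*Step 1: removing $b$.* Let $U$ solve $U'+(\rho+1)\lambda U=b$ with $U(1)=0$. Since
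$$
w'+(\rho+1)\lambda w\ge\lambda w\ge|b|,
$$
an integrating factor gives $|U|\le w$, and then $|U'|\le C\lambda w$. Hence $b'-U''=(\rho+1)(\lambda U)'$ is a function bounded by $C\lambda^2w$. The lower-order terms of $LU$ have the same bound. So the equation for $y+U$ has right-hand side $a+b'+LU$, which is bounded by $C\lambda^2w$. It therefore suffices to treat $b=0$.

*Step 2: the barrier.* For $0<\tau\le1$ put
$$
W=r^{-s}\chi,\qquad \chi=(1+\tau kr)^{-j}.
$$
Then $w\le W\le\tau^{-2}w$, $|\chi'|\le2\tau k\chi$ and $|\chi''|\le6\tau k^2\chi$. By (4),
$$
LW=\chi\,Lr^{-s}-r^{-s}\Big(\chi''+\frac{\nu-2s}{r}\chi'\Big)
\ge\Big(\frac{(s-\alpha)(\beta-s)}{r^2}+k^2-C\tau\lambda^2\Big)W .
$$
Since $\alpha<s<\beta$, we can fix a small $\tau$, independent of $k$, so that $LW\ge c\lambda^2w$.

*Step 3: the solution.* By Lemma 3(a), the linear two-point problem $Ly_R=a$, $y_R(1)=y_R(R)=0$ has at most one solution, and hence exactly one. Lemma 3(a) applied to $W/c\pm y_R$ gives $|y_R|\le Cw$. The equation then gives
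$$
|(r^\nu y_R')'|\le Cr^\nu\lambda^2w .
$$
Let $r\le R/2$. By the mean value theorem, the interval $[r,r+1/\lambda(r)]\subset[r,2r]$ contains a point where $|y_R'|\le C\lambda(r)w(r)$. Integrating the last display between that point and $r$ gives $|y_R'(r)|\le C\lambda(r)w(r)$.

By the Arzelà–Ascoli theorem, a subsequence of $y_R$ converges in $C^1_{\rm loc}[1,\infty)$ as $R\to\infty$. The limit is the required solution. ∎

## 4. The linear problem

**Proposition 5.** *Let $\zeta\in\mathbb R$ and $F=a+b'$, where $a,b$ are measurable and $\mathbb C^3$-valued, with $|a|\le M\lambda r^{-\rho}$ and $|b|\le Mr^{-\rho}$. Then (2) has exactly one solution $v\in L^\infty_{\rho-1}\cap C[1,\infty)$ with $v(1)=0$. It satisfies*
$$
\lambda|v|+|v'|\le CMr^{-\rho}. \tag{5}
$$

*Proof.* We may take $M=1$.

*Step 1: swirl.* Put $v^\theta=G_1F^\theta$. Lemma 4 gives (5) for this component.

*Step 2: vorticity.* Put
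$$
\omega_0=b^z+G_0\Big(i\zeta a^r-k^2b^z+\big(i\zeta b^r-a^z+nb^z/r\big)'\Big),\qquad h=r^{-n}-G_0(k^2r^{-n}).
$$
By (3) and Lemma 4,
$$
L_0\omega_0=i\zeta F^r-(F^z)',\qquad L_0h=0,\qquad h(1)=1,\qquad \|\omega_0\|_\rho+\|h\|_\rho\le C .
$$

*Step 3: slip at the wall.* For $g\in L^\infty_\rho$, the function $G_2g$ is $C^1$. Put $\ell(g)=(G_2g)'(1)$. This is the slip velocity produced by the vorticity $g$. We claim that
$$
|\ell(g)|\le\frac{C\|g\|_\rho}{1+k},\qquad \ell(h)\ge\frac1{n+2k}. \tag{6}
$$
The first bound is part of Lemma 4.

For the second, let $E=e^{-k(r-1)}$. Since $L_0(r^{-n}E)=-nkr^{-n-1}E\le0$, Lemma 3(b) gives $h\ge r^{-n}E$. It then gives $\phi:=G_2h\ge0$. The equation $L_2\phi=h$ can be written
$$
-\big((\phi'+\lambda\phi)E\big)'=(h+k\phi/r)E .
$$
We integrate this, using $\phi(1)=0$, $|\phi'+\lambda\phi|\le Cr^{1-\rho}$ and $r\le e^{r-1}$:
$$
\ell(h)=\int_1^\infty\Big(h+\frac{k\phi}r\Big)E\,dr\ \ge\ \int_1^\infty r^{-n}E^2\,dr\ \ge\ \frac1{n+2k}. \tag{7}
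$$

*Step 4: velocity.* Put
$$
\omega=\omega_0-\frac{\ell(\omega_0)}{\ell(h)}\,h,\qquad \psi=G_2\omega,\qquad v^r=-i\zeta\psi,\qquad v^z=\psi'+\frac\psi r .
$$
Then $(rv^r)'+i\zeta rv^z=0$ and $i\zeta v^r-(v^z)'=L_2\psi=\omega$, so (2) holds. Also $\psi(1)=0$ and $\psi'(1)=\ell(\omega)=0$, so $v(1)=0$.

By (6), $\|\omega\|_\rho\le C$. Lemma 4 then gives $\lambda^2|\psi|+\lambda|\psi'|\le Cr^{-\rho}$. Together with $(v^z)'=i\zeta v^r-\omega$, this proves (5).

*Step 5: uniqueness.* Let $v\in L^\infty_{\rho-1}$ solve (2) with $F=0$. Then $v^\theta$ and $\omega$, and in turn $(v^r,v^z)$, solve regular linear ordinary differential equations. So they are smooth on $[1,\infty)$.

Suppose that $v(1)=0$. Since $rv^\theta\to0$, Lemma 3(b) gives $v^\theta=0$. Next,
$$
\int_R^{R+1}\omega\,dr=i\zeta\int_R^{R+1}v^r\,dr-v^z(R+1)+v^z(R)\to0\quad\text{as }R\to\infty .
$$
So the real and imaginary parts of $\omega-\omega(1)h$ each tend to zero along some sequence. By Lemma 3(b), $\omega=\omega(1)h$.

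The function $\psi=r^{-1}\int_1^rt\,v^z(t)\,dt$ is bounded, and $\psi(1)=\psi'(1)=0$. The divergence condition gives $v^r=-i\zeta\psi$, and hence $L_2\psi=\omega$. Thus $\psi=\omega(1)G_2h$, and
$$
0=\psi'(1)=\omega(1)\ell(h).
$$
By (6), $\omega(1)=0$. So $\psi=0$ and $v=0$. ∎

We now sum over the modes. Derivatives of vector fields act on their cylindrical components.

**Corollary 6.** *Let $F=F_0+\partial_rF_1+\partial_zF_2$, with $F_0\in\mathcal A_{\rho+1}$ and $F_1,F_2\in\mathcal A_\rho$. Then (LP) has a unique weak solution $v=SF\in\mathcal A_{\rho-1}$, and*
$$
\|v\|_{\mathcal A_{\rho-1}}+\|Dv\|_{\mathcal A_\rho}\le C\big(\|F_0\|_{\mathcal A_{\rho+1}}+\|F_1\|_{\mathcal A_\rho}+\|F_2\|_{\mathcal A_\rho}\big).
$$

*Proof.* For each $\zeta$, let $\hat v(\cdot,\zeta)$ be given by Proposition 5 with $a=\hat F_0+i\zeta\hat F_2$ and $b=\hat F_1$. By (5),
$$
\|\hat v\|_{\rho-1}+\|\zeta\hat v\|_\rho+\|\hat v'\|_\rho\le C\big(\|\hat F_0\|_{\rho+1}+\|\hat F_1\|_\rho+\|\hat F_2\|_\rho\big). \tag{8}
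$$

We check measurability in $\zeta$. For frequencies in a compact subset of $\mathbb R\setminus\{0\}$, $\lambda$ is bounded above and below. So the maps $(a,b)\mapsto(y,y')$ of Lemma 4 are uniformly bounded on $(L^\infty_\rho)^2$. They are norm-continuous in $\zeta$ by the resolvent identity
$$
G_j(\zeta)-G_j(\xi)=(\xi^2-\zeta^2)\,G_j(\zeta)G_j(\xi).
$$
The formulas in Steps 1–4 then show that $(a,b)\mapsto(\hat v,\hat v')$ is norm-continuous in $\zeta\ne0$. Hence $\hat v$ and $\hat v'$ are strongly measurable.

Integrating (8) against $\mu$ gives the estimate. The resulting $v$ is Lipschitz, vanishes at $r=1$, and solves (LP) by Section 2.

For uniqueness, let $v\in\mathcal A_{\rho-1}$ be a weak solution with $F=0$. Almost every mode solves (2) with $F=0$, and so is smooth on $[1,\infty)$, as in Step 5. By dominated convergence, the trace of $v$ is $\int e^{i\zeta z}\hat v(1,\zeta)\,d\mu(\zeta)$. Hence $\hat v(1,\zeta)=0$ for $\mu$-almost every $\zeta$, and Proposition 5 gives $v=0$. ∎

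## 5. Proof of Theorem 1

For divergence-free axisymmetric $v$ we have $v\cdot\nabla v=N(v,v)$, where
$$
N(v,\tilde v)=\partial_r(v^r\tilde v)+\partial_z(v^z\tilde v)+\frac1r\big(v^r\tilde v^r-v^\theta\tilde v^\theta,\ \ v^r\tilde v^\theta+v^\theta\tilde v^r,\ \ v^r\tilde v^z\big).
$$
By (1), $\mathcal A_1\cdot\mathcal A_{\rho-1}\subset\mathcal A_\rho$. Also $\|\cdot\|_{\mathcal A_1}\le\|\cdot\|_{\mathcal A_{\rho-1}}$. By Corollary 6, the weak solutions of (NP) in $\mathcal A_{\rho-1}$ are therefore exactly the fixed points of
$$
T:\mathcal A_{\rho-1}\to\mathcal A_{\rho-1},\qquad Tv=S\big(f-N(v,v)\big).
$$
Since $N$ is bilinear, there is $K=K(\gamma,\rho)$ such that $\|T0\|_{\mathcal A_{\rho-1}}\le K\|f\|_{\mathcal A_{\rho+1}}$ and
$$
\|Tv-T\tilde v\|_{\mathcal A_{\rho-1}}\le K\big(\|v\|_{\mathcal A_1}+\|\tilde v\|_{\mathcal A_1}\big)\|v-\tilde v\|_{\mathcal A_{\rho-1}} . \tag{9}
$$

Take $\delta=1/(4K)$ and $\varepsilon=\delta/(2K)$. On the closed ball of radius $\delta$ about $0$ in $\mathcal A_{\rho-1}$, the map $T$ has Lipschitz constant at most $1/2$, and $\|T0\|_{\mathcal A_{\rho-1}}\le\delta/2$. So $T$ maps this ball into itself and has a fixed point $v$ there, with
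$$
\|v\|_{\mathcal A_{\rho-1}}\le2K\|f\|_{\mathcal A_{\rho+1}}.
$$
Corollary 6 gives the bound on $Dv$. By (9), any two fixed points with $\mathcal A_1$-norm at most $\delta$ coincide. In particular, $v$ is real when $f$ is real. Finally, $|v|\le r^{1-\rho}\|v\|_{\mathcal A_{\rho-1}}$ gives the asymptotics of $u$. ∎

## 6. The endpoint: proof of Theorem 2

Put $Z=(\gamma-2)^{-1}r^{1-\gamma}\log r$. By (3),
$$
L_1Z=r^{-\gamma-1}+k^2Z,\qquad Z(1)=0. \tag{10}
$$

**(a)** By (10) with $k=0$, the field $\kappa Z\mathbf e_\theta$ solves (NP), with $\partial_rq=\kappa^2Z^2/r$. It does not belong to $\mathcal A_{\gamma-1}$. We show that no other solution does.

Suppose that $v\in\mathcal A_{\gamma-1}$ is a weak solution. Put
$$
Y=r^{\gamma-1}\,\widehat{v^\theta}(r,0),\qquad P=\widehat{v^rv^\theta}(r,0).
$$
Then $Y$ is bounded, and $|P|\le\|v\|_{\mathcal A_{\gamma-1}}^2r^{2-2\gamma}$ by (1). Since $\mu(\{0\})=1$, the swirl equation in (2) holds at $\zeta=0$, with $F=f-N(v,v)$. Multiplied by $r^2$, it reads
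$$
-(r^{3-\gamma}Y')'=\kappa r^{1-\gamma}-(r^2P)'.
$$
Hence, for some constant $A$,
$$
Y'=Ar^{\gamma-3}+\frac{\kappa}{(\gamma-2)r}+r^{\gamma-1}P .
$$
The last term is $O(r^{1-\gamma})$, which is integrable because $\gamma>2$. Therefore
$$
(\gamma-2)Y=Ar^{\gamma-2}+\kappa\log r+O(1).
$$
This is unbounded for every $A$, a contradiction.

**(b)** Let $\rho_0=1+\gamma/2$, which lies in $(2,\gamma)$, and let $v$ be given by Theorem 1 with exponent $\rho_0$. Since $2\rho_0-1=\gamma+1$, inequality (1) shows that $F=f-v\cdot\nabla v$ satisfies
$$
\|F\|_{\mathcal A_{\gamma+1}}\le C\|f\|_{\mathcal A_{\gamma+1}}.
$$

In (LP), the equations for $(v^r,v^z)$ are decoupled from the equation for $v^\theta$. Their treatment in Section 4 uses only $L_0$ and $L_2$, whose conditions in the table still hold at $\rho=\gamma$. It therefore gives a solution of these equations with $\mathcal A_{\gamma-1}$-norm at most $C\|F\|_{\mathcal A_{\gamma+1}}$. This solution equals $(v^r,v^z)$, by uniqueness in $\mathcal A_{\rho_0-1}$.

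For the swirl, (10) lets us apply Lemma 3(b) to $\|\hat F(\cdot,\zeta)\|_{\gamma+1}Z\pm\operatorname{Re}\hat v^\theta(\cdot,\zeta)$, and likewise to the imaginary part. This gives
$$
|\hat v^\theta(r,\zeta)|\le2\|\hat F(\cdot,\zeta)\|_{\gamma+1}\,Z(r).
$$
Integrating against $\mu$ proves the logarithmic bound. The solution $\kappa Z\mathbf e_\theta$ shows that it is sharp.

Finally, if $f^\theta=0$, then $T$ preserves the closed subspace $\{v^\theta=0\}$, so the fixed point lies in it. ∎

## References

[1] Y. Giga and J. Saal, *An approach to rotating boundary layers based on vector Radon measures*, J. Math. Fluid Mech. 15 (2013), 89–127.

[2] M. Higaki, *Existence of planar non-symmetric stationary flows with large flux in an exterior disk*, J. Differential Equations 360 (2023), 182–200; arXiv:2207.11922.

[3] M. Higaki, *Axisymmetric steady Navier–Stokes flows under suction*, Calc. Var. Partial Differential Equations 64 (2025), Paper No. 137; arXiv:2404.02854. The statements and section numbers cited here are those of the arXiv version.

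[4] M. Higaki and R. Horiuchi, *Existence of steady Navier–Stokes flows exterior to an infinite cylinder*, arXiv:2310.09752.

[5] M. Hillairet and P. Wittwer, *On the existence of solutions to the planar exterior Navier Stokes system*, J. Differential Equations 255 (2013), 2996–3019.

[6] Z. Li and X. Pan, *Existence and non-uniqueness of classical solutions to the axially symmetric stationary Navier–Stokes equations in an exterior cylinder*, arXiv:2503.12292.

[7] M. H. Protter and H. F. Weinberger, *Maximum Principles in Differential Equations*, Prentice-Hall, 1967.
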